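\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof for the Reconfiguration of Digraph Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $H$-Recoloring problem asks whether two homomorphisms from a digraph $G$ to a fixed digraph $H$ are connected by a sequence of homomorphisms that changes one vertex at a time. Lévêque, Mühlenthaler and Suzan showed that it can be solved in polynomial time if $H$ is loopless and has no $4$-cycle of algebraic girth $0$, and if $H$ is reflexive and has neither such a $4$-cycle nor a triangle of algebraic girth $1$. We give one short, self-contained proof of both results, and hence of Wrochna's theorem for square-free graphs. It rests on a single lemma about prefixes of vertex walks, which makes it unnecessary to describe the obstructions to recoloring.
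\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reconfiguration problem we are handed two solutions of a combinatorial problem, and we wish to pass from the first to the second by small changes without ever leaving the set of solutions. This framework is due to Ito et al.~\cite{Ito}; see~\cite{Heuvel,Nishimura} for surveys.

Here the solutions are \emph{homomorphisms} from a digraph $G$ to a digraph $H$, that is, maps $V(G)\to V(H)$ that send arcs to arcs. We call them \emph{colorings}, and we call the vertices of $H$ \emph{colors}. An instance of \emph{$H$-Recoloring} consists of a digraph $G$ and two colorings $\alpha,\beta\colon G\to H$. The question is whether some sequence of colorings leads from $\alpha$ to $\beta$ in such a way that consecutive colorings differ at exactly one vertex.

Cereceda, van den Heuvel and Johnson~\cite{CHJ} solved this problem in polynomial time for $H=K_3$, and Wrochna~\cite{Wrochna} did so for every loopless undirected graph without a $4$-cycle. Lévêque, Mühlenthaler and Suzan~\cite{LMS} extended Wrochna's theorem to two classes of digraphs. To state their results, traverse an oriented cycle once and count its forward and its backward arcs. The absolute difference of the two numbers is its \emph{algebraic girth}. A digraph is \emph{reflexive} if every vertex carries a loop.

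\begin{theorem}[\cite{LMS}]
\label{thm:loopless}
If $H$ is a loopless digraph and no subgraph of $H$ is a $4$-cycle of algebraic girth~$0$, then $H$-Recoloring can be solved in polynomial time.
\end{theorem}

\begin{theorem}[\cite{LMS}]
\label{thm:reflexive}
If $H$ is a reflexive digraph and no subgraph of $H$ is a triangle of algebraic girth~$1$ or a $4$-cycle of algebraic girth~$0$, then $H$-Recoloring can be solved in polynomial time.
\end{theorem}

We prove both theorems by the same argument, without relying on any earlier result on recoloring. The algorithm remains polynomial when $H$ is part of the input.

\subsection{Our proof and its relation to earlier algorithms}

The starting point is due to Wrochna~\cite{Wrochna}. While $G$ is being recolored, each of its vertices traces a walk in $H$, and up to cancellation the walk of one vertex determines all the others. The task is to find a system of walks that can be realized by an actual sequence of colorings.

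The proofs in~\cite{Wrochna,LMS} do this by determining everything that can go wrong. Wrochna shows that tight closed walks freeze their vertices, proves that they are the only obstruction besides parity and topology, and classifies the topologically valid walks. For Theorem~\ref{thm:loopless}, the authors of~\cite{LMS} introduce a zigzag condition, classify the walks that satisfy it, and intersect this classification with Wrochna's. For Theorem~\ref{thm:reflexive} they rebuild Wrochna's theory for reflexive graphs, and then study the cycles on which a greedy procedure, the \emph{move-forward algorithm}, can get stuck.

We keep the vertex walks and the move-forward algorithm, but we never ask why the algorithm gets stuck. Instead we show that it does not get stuck on a consistent system of \emph{prefixes} of a realizable system (Lemma~\ref{lem:prefix}). This lemma is then used three times.
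\begin{enumerate}
\item It shows that the move-forward algorithm tests realizability, for loopless and for reflexive $H$.
\item If $\alpha$ winds some cycle of $G$ around $H$, then long vertex walks are periodic in the middle. The lemma lets us cut out a period, which leaves $O(|V(G)|^2)$ systems to test.
\item Otherwise $G$ lifts to a tree. If the lifts of $\alpha$ and $\beta$ are far apart, the lemma lets us stop between them at a coloring with at most two colors. There are few such colorings, so a breadth-first search suffices.
\end{enumerate}
In particular, the orientation of $H$ needs no separate treatment. The price is a larger polynomial than the bound $O(|V(G)|\cdot|E(G)|+|E(H)|)$ given in~\cite{LMS} for loopless $H$. We also do not obtain the description of all realizable walks given there.

\subsection{Related work}

For $H=K_k$ with $k\ge4$ the problem is PSPACE-complete~\cite{BC}. Polynomial-time algorithms for reflexive digraph cycles and for reflexive undirected graphs of girth at least $5$ appear in~\cite{BLS} and~\cite{LNS}, respectively. Mühlenthaler, Siggers and Suzan~\cite{MSS} simplified and extended the latter result by a reduction to Wrochna's theorem. Their reduction concerns undirected graphs and uses that theorem as a black box.

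Universal covers have been used in this area before, for instance in~\cite{LNS}. Matsushita~\cite{Matsushita} and, independently, Fujii, Kimura and Nozaki~\cite{FKN} determine the homotopy types of Hom-complexes for square-free undirected $H$. They work with a covering space whose vertices are essentially our systems of walks, and the contractibility of that space is close in spirit to Lemma~\ref{lem:prefix}. The idea that only polynomially many periods need to be tried occurs in the reflexive part of~\cite{LMS}, where it is justified by following an obstruction cycle. Our argument that the walks are periodic is the classical one for conjugate words, see~\cite{LS}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:steps} we reduce Theorems~\ref{thm:loopless} and~\ref{thm:reflexive} to a common statement, Theorem~\ref{thm:steps}. Section~\ref{sec:tools} contains the lemma on prefixes, and Section~\ref{sec:find} derives Theorem~\ref{thm:steps} from it.

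\section{Preliminaries}
\label{sec:prelim}

The arc set of a digraph $H$ is denoted by $A(H)$. Edges, neighbors, walks and connectivity always refer to the underlying simple graph, in which two \emph{distinct} vertices are adjacent if some arc joins them.

\paragraph{Standing assumptions.} The digraph $H$ is loopless or reflexive, and we put
\[
\ell=2 \text{ if $H$ is loopless},\qquad \ell=1 \text{ if $H$ is reflexive}.
\]
The components of $G$ can be recolored independently, and a component with one vertex can be given its final color at once. So we assume that $G$ is connected and has $n\ge2$ vertices. Loops of $G$ can be ignored, since they occur only if $H$ is reflexive and are then preserved by every map. We fix a vertex $q$ and a spanning tree of $G$, and write $W_v$ for the path from $q$ to $v$ in this tree. Thus $|W_v|<n$.

\paragraph{Reduced walks.} A walk is \emph{reduced} if no edge is immediately followed by its reverse. Repeatedly canceling such pairs turns any walk into a unique reduced walk and preserves the parity of its length. For reduced walks $X,Y$ such that $Y$ starts where $X$ ends, $XY$ denotes their concatenation after cancellation. This product is associative. The empty walks $\eps$ are neutral, and the reverse walk $X^{-1}$ is inverse to $X$.

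A closed reduced walk $R\ne\eps$ is \emph{cyclically reduced} if nothing cancels in $RR$. In this case $R^\infty$ is the infinite walk $RRR\cdots$. By stripping off mutually reverse first and last edges, we can write each nonempty closed reduced walk as $URU^{-1}$ with $R$ cyclically reduced.

For a coloring $f$ and an edge $uv$ of $G$, let $f(uv)$ be the edge from $f(u)$ to $f(v)$, or $\eps$ if $f(u)=f(v)$. For a walk $W$ in $G$, let $f(W)$ be the product of the images of its edges.

\paragraph{The universal cover.} The reduced walks in $H$ that start at a color $a$ are the \emph{nodes} of a tree $T_a$. Its root is $\eps$, and the parent of any other node is obtained by deleting the last edge. The \emph{color} of a node is its last vertex. The colors along the path of $T_a$ from $x$ to $y$ form the reduced walk $x^{-1}y$. We say that the path \emph{spells} this walk.

\section{$H$-Recoloring and steps}
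\label{sec:steps}

In this section we isolate the only consequence of the forbidden subgraphs that we need.

\begin{definition}
Let $f$ be a coloring, let $u\in V(G)$, and let $e$ be a reduced walk of length $\ell$ starting at $f(u)$. Obtain $f'$ from $f$ by giving $u$ the last color of $e$. We say that $u$ \emph{can move along $e$} if $f'$ is a coloring and the color of every neighbor of $u$ lies on $e$. The change from $f$ to $f'$ is then called a \emph{step}.
\end{definition}

Steps can be reversed. If $\ell=2$, then adjacent vertices never have equal colors, so during a step all neighbors of $u$ have the middle color of $e$. This is the monochromatic neighborhood property of~\cite{Wrochna}. If $\ell=1$, we get the push-or-pull property of~\cite{LMS}. We will prove the following result, in which no subgraph is forbidden.

\begin{theorem}
\label{thm:steps}
Given a loopless or reflexive digraph $H$, a connected digraph $G$ with at least two vertices, and colorings $\alpha,\beta\colon G\to H$, we can find in polynomial time a sequence of steps from $\alpha$ to $\beta$ or determine that none exists.
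\end{theorem}

Theorems~\ref{thm:loopless} and~\ref{thm:reflexive} follow from Theorem~\ref{thm:steps} and the next lemma, which collects observations from~\cite{Wrochna,LNS,LMS}.

\begin{lemma}
\label{lem:steps}
Let $H$ be as in Theorem~\ref{thm:loopless} or Theorem~\ref{thm:reflexive}. Then two colorings that differ at exactly one vertex are joined by at most two steps.
\end{lemma}

\begin{proof}
Suppose that $u$ changes its color from $a$ to $b$. If some neighbor of $u$ has color $a$ or $b$, then $H$ is reflexive and $a,b$ are adjacent. So if all neighbors do, the change is a step.

Otherwise some neighbor has a color $h\notin\{a,b\}$. An arc between $u$ and this neighbor yields arcs joining $h$ to $a$ and to $b$, which both enter $h$ or both leave $h$. A second such color $h'$ would give a $4$-cycle $a,h,b,h'$ of algebraic girth $0$. An arc between $a$ and $b$ would give a triangle of algebraic girth $1$, so for reflexive $H$ the colors $a,b$ are not adjacent. In either case it follows that all neighbors of $u$ have color $h$. Hence $u$ can move along $a,h,b$, in one step if $H$ is loopless and in two steps if $H$ is reflexive.
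\end{proof}

\section{General tools}
\label{sec:tools}

In this section we describe the systems of walks traced by the vertices of $G$ and prove the lemma on prefixes. Equation~\eqref{eq:plan} below is Wrochna's topological condition~\cite{Wrochna}.

\begin{definition}
A \emph{plan} from a coloring $f$ to a coloring $g$ is a family $X=(X_v)_{v\in V(G)}$, where $X_v$ is a reduced walk from $f(v)$ to $g(v)$ whose length is divisible by $\ell$, such that
\begin{equation}
\label{eq:plan}
X_u\,g(uv)=f(uv)\,X_v\qquad\text{for every edge $uv$ of $G$.}
\end{equation}
Its \emph{total length} is $\sum_v|X_v|$.
\end{definition}

Equation~\eqref{eq:plan} is equivalent to the one obtained by exchanging $u$ and $v$. By induction it extends from edges to all walks of $G$ from $u$ to $v$. In particular,
\begin{equation}
\label{eq:transport}
X_v=f(W_v)^{-1}\,X_q\,g(W_v),
\end{equation}
so $X_q$ determines $X$, and $|X_v|$ differs from $|X_q|$ by less than $2n$.

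Plans can be multiplied and inverted vertex by vertex. A step from $f$ to $f'$ that moves $u$ along $e$ defines a plan, consisting of $e$ at $u$ and $\eps$ elsewhere. Indeed, the color of a neighbor $v$ lies on $e$, so $e=f(uv)f'(vu)$. The plan of a sequence of steps is the product of the plans of its steps, and we call such a plan \emph{realizable}. Products and inverses of realizable plans are realizable. A plan $X$ is a \emph{prefix} of a plan $S$ if both start at the same coloring and $X_v$ is a prefix of $S_v$ for every $v$.

\paragraph{The move-forward algorithm.} We are given a coloring $f$ and, for each $v$, a reduced walk $X_v$ starting at $f(v)$. As long as some vertex $u$ can move along the first $\ell$ edges of $X_u$, perform this step and delete these edges from $X_u$. The algorithm \emph{succeeds} if all walks become empty. It runs in time polynomial in the size of its input.

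\begin{lemma}[Prefix lemma]
\label{lem:prefix}
Let a plan $X$ be a prefix of a realizable plan $S$. Then the move-forward algorithm succeeds on $X$, whichever choices it makes. In particular, $X$ and $X^{-1}S$ are realizable.
\end{lemma}

\begin{proof}
Let $X$ lead from $f$ to $g$ and have positive total length. It suffices to show that the algorithm can make one step. For if $E$ is the plan of any such step, then $E^{-1}X$ is a prefix of the realizable plan $E^{-1}S$, and we may use induction on the total length.

Fix a sequence of steps with plan $S$, and let $S^t$ be the plan of its first $t$ steps. Say that a vertex $v$ has \emph{set off} at time $t$ if $S^t_v$ and $X_v$ have a common prefix of length $\ell$. No vertex has set off at time $0$, and some vertex has at the end. Let $t$ be the first time at which a vertex $u$ has set off. Then step $t$ moves $u$, and no other vertex has set off at time $t$. Let $e$ consist of the first $\ell$ edges of $X_u$. We show that $u$ can move along $e$ in the coloring $f$.

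Fix a neighbor $v$ of $u$ and consider the tree $T_{f(u)}$. Let $e^-$ be the parent of the node $e$, and let $B$ consist of $e$ and its descendants (Figure~\ref{fig:tree}). A plan $Z$ from $f$ to a coloring $f'$ \emph{places} $u$ at the node $Z_u$ and $v$ at the node $f(uv)Z_v=Z_uf'(uv)$. These two nodes are equal or adjacent, and their colors are $f'(u)$ and $f'(v)$. Let $x$, $y$, $z$ be the nodes at which $v$ is placed by $S^0$, $S^t$, $X$, respectively. The paths from $x$ to $y$ and from $x$ to $z$ spell $S^t_v$ and $X_v$. Since $v$ has not set off,
\begin{equation}
\label{eq:notoff}
\text{the paths from $x$ to $y$ and from $x$ to $z$ do not share their first $\ell$ edges.}
\end{equation}

In step $t$ the vertex $u$ enters $B$ along a path of length $\ell$ whose ends have depths divisible by $\ell$. This path therefore ends with the edge from $e^-$ to $e$. By the definition of a step, $y\in\{e^-,e\}$, and $y=e^-$ if $\ell=2$. Moreover, $X$ places $u$ in $B$, so $z\in B\cup\{e^-\}$.

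The node $x=f(uv)$ is the root or a child of the root. If it were not on the path from the root to $e$, then both paths in~\eqref{eq:notoff} would begin with the $\ell$ edges that lead from $x$ through the root to $e^-$. Hence $x$ is on that path, and $f(v)$ lies on $e$.

It remains to check that the arcs between $u$ and $v$ are preserved when $u$ has the color of $e$ and $v$ has the color of $x$. If $x=y$, they are, because this pair of colors occurs at time $t$. This settles the case $\ell=2$, where $x$ is not the root and so $x=e^-=y$. Let $\ell=1$. If $x=e$, the arcs are mapped to a loop. The only case left is $x=e^-$ and $y=e$. Then $z\notin B$ by~\eqref{eq:notoff}, so $z=x$. Thus $X$ places $u$ at $e$, and the pair of colors occurs in the coloring $g$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\fill[gray!20] (3,0) -- (5.4,0.8) -- (5.4,-0.8) -- cycle;
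\node at (4.7,0) {$B$};
\node[dot,label=below:{$\eps$}] (r) at (0,0) {};
\node[dot,label=below:{$y=e^-$}] (p) at (1.5,0) {};
\node[dot,label=below:{$e$}] (b) at (3,0) {};
\node[dot,label=left:{$x$}] (x) at (-1,0.8) {};
\draw (p) -- (b);
\draw[line width=1.6pt] (x) -- (r) -- (p);
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:prefix} for $\ell=2$. If $v$ started at the node $x$ shown, then both $S^t_v$ and $X_v$ would begin with the bold path, and $v$ would have set off before $u$.}
\label{fig:tree}
\end{figure}

\section{Finding a realizable plan}
\label{sec:find}

In this section we show that only polynomially many plans have to be tried. For an edge $uv$ of $G$, let $C_{uv}$ be the closed walk $W_u\,(uv)\,W_v^{-1}$, which has length less than $2n$. A coloring $f$ is \emph{contractible} if $f(C_{uv})=\eps$ for every edge $uv$. If $X$ is a plan from $f$ to $g$, then
\begin{equation}
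\label{eq:conj}
X_q\,g(C)=f(C)\,X_q\qquad\text{for every closed walk $C$ at $q$.}
\end{equation}
So if $f$ is contractible, then $g$ is too.

\subsection{Non-contractible colorings}

Suppose that $\alpha(C)\ne\eps$ for some $C=C_{uv}$, and write $\alpha(C)=URU^{-1}$ as in Section~\ref{sec:prelim}. Then $|U|<n$ and $|R|<2n$. Reversing $C$ keeps $U$ and replaces $R$ by $R^{-1}$.

\begin{lemma}
\label{lem:periodic}
Let $S$ have minimum total length among the realizable plans from $\alpha$ to $\beta$. Then, possibly after reversing $C$, we have $S_q=UPF$, where $P$ is a prefix of $R^\infty$ with $|P|<14n$ and $F^{-1}$ is a prefix of $\beta(C)$.
\end{lemma}

\begin{proof}
Let $Q=U^{-1}S_q$. By~\eqref{eq:conj} we have $RQ=Q\beta(C)$. As $R$ is cyclically reduced, $R$ and $R^{-1}$ end with different edges. So, after possibly reversing $C$, nothing cancels in $RQ$. Split $Q$ as $PF$, where $F$ is the part that cancels in $Q\beta(C)$. Then $F^{-1}$ is a prefix of $\beta(C)$, and $P$ is a prefix of $Q\beta(C)=RPF$. Hence $P$ is a prefix of $RP$, so of $R^kP$ for all $k\ge 1$, and so of $R^\infty$.

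Since $|P|\le|U|+|S_q|$, it remains to show that $|S_q|<13n$. Suppose not. By~\eqref{eq:transport},
\[
S_v=\bigl(\alpha(W_v)^{-1}U\bigr)\,P\,\bigl(F\beta(W_v)\bigr),
\]
and the outer factors have lengths less than $2n$ and $3n$. So, apart from its first $2n$ and its last $3n$ edges, $S_v$ is a subwalk of $P$. This middle part has the even period $d=2|R|<4n$.

By Lemma~\ref{lem:prefix} we can run the move-forward algorithm on $S$ until $q$ has covered exactly $4n$ edges. Let $X$ be the plan of these steps, let $\gamma$ be the coloring reached, and let $Z=X^{-1}S$ be the rest of $S$. Both $X$ and $Z$ are realizable. By~\eqref{eq:transport}, $|X_v|>2n$ and $|Z_v|>7n$ for all $v$. So the first $d+1$ edges of $Z_v$ lie in the middle part of $S_v$, and edge number $d+1$ of $Z_v$ equals its first edge. In particular, the first $d$ edges of $Z_v$ form a closed walk $Y_v$.

\begin{claim}
$Y=(Y_v)_{v\in V(G)}$ is a plan from $\gamma$ to $\gamma$.
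\end{claim}

To see this, let $uv$ be an edge and $e=\gamma(uv)$, so that $Z_u\beta(uv)=eZ_v$. If $e$ cancels in $eZ_v$, then $Z_u$ begins with the second edge of $Z_v$, which is not $e$ because $Z_v$ is reduced. Thus, after possibly exchanging $u$ and $v$, nothing cancels in $eZ_v$. Then $Z_u$ begins with $eY_v$. By periodicity it also begins with $Y_ue$. Hence $Y_ue=eY_v$, which proves the claim.

The plan $Y$ is a prefix of $Z$, so $Y^{-1}Z$ is realizable by Lemma~\ref{lem:prefix}. But then $XY^{-1}Z$ is a realizable plan from $\alpha$ to $\beta$ of smaller total length than $S$, a contradiction.
\end{proof}

\subsection{Contractible colorings}

A coloring is \emph{flat} if it uses exactly $\ell$ colors. The \emph{gap} of a plan $X$ from $f$ to $g$ is the minimum length of
\[
f(W_u)^{-1}\,X_q\,g(W_v)
\]
over all $u,v\in V(G)$.

\begin{lemma}
\label{lem:flat}
If $\alpha$ is contractible, then every realizable plan $S$ from $\alpha$ to $\beta$ is a product of realizable plans of gap at most $1$ such that the colorings between consecutive factors are flat.
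\end{lemma}

\begin{proof}
We use induction on the gap $k$ of $S$ and may assume that $k\ge2$. In $T_{\alpha(q)}$ consider the nodes $a_v=\alpha(W_v)$ and $b_v=S_q\beta(W_v)$. Since $\alpha$ and $\beta$ are contractible, we have $a_u\alpha(uv)=a_v$ and $b_u\beta(uv)=b_v$ for every edge $uv$. So the sets $\{a_v\}$ and $\{b_v\}$ form two subtrees, and their distance is $k$. Let $p_0,\dots,p_k$ be the shortest path from the first to the second. For every $v$, the path from $a_v$ to $b_v$ contains $p_0,\dots,p_k$, and by~\eqref{eq:transport} it spells $S_v$.

Let $c_v=p_1$ if $\ell$ divides the distance from $a_v$ to $p_1$, and let $c_v=p_0$ otherwise. Then $X_v=a_v^{-1}c_v$ is a prefix of $S_v$ whose length is divisible by $\ell$. Let $\gamma(v)$ be the color of $c_v$.

We check that $\gamma$ is a flat coloring. If $\ell=1$, then $\gamma$ is constant. Let $\ell=2$ and let $uv$ be an edge. The nodes $a_u$ and $a_v$ are adjacent, so we may assume that $c_u=p_0$ and $c_v=p_1$. When the move-forward algorithm runs on $S$, it moves $u$ at some point along the colors of $p_0,p_1,p_2$. Just before this step, $u$ and $v$ have the colors $\gamma(u)$ and $\gamma(v)$. Hence $\gamma$ preserves the arcs between $u$ and $v$.

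In both cases $c_u\gamma(uv)=c_v$ for every edge $uv$, so $X_u\gamma(uv)=a_u^{-1}c_v=\alpha(uv)X_v$. Thus $X$ is a plan from $\alpha$ to $\gamma$ and a prefix of $S$. By Lemma~\ref{lem:prefix}, both $X$ and $X^{-1}S$ are realizable. By~\eqref{eq:transport} we have $c_v=X_q\gamma(W_v)$. So the gap of $X$ is the distance between $\{a_v\}$ and $\{c_v\}$, which is at most $1$. The gap of $X^{-1}S$ is the distance between $\{c_v\}$ and $\{b_v\}$, which is $k-1$. As $\gamma$ is contractible, the induction hypothesis applies to $X^{-1}S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:steps}}

\begin{proof}
Let $f,g$ be colorings and let $Q$ be a reduced walk from $f(q)$ to $g(q)$. To \emph{test} $Q$, we run the move-forward algorithm from $f$ on the walks $f(W_v)^{-1}Qg(W_v)$. A successful test yields a sequence of steps from $f$ to $g$. By~\eqref{eq:transport} and Lemma~\ref{lem:prefix}, the test succeeds whenever $Q=X_q$ for a realizable plan $X$ from $f$ to $g$.

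First compute all walks $\alpha(C_{uv})$ to decide whether $\alpha$ is contractible. If it is not, test the $O(n^2)$ walks $UPF$ from $\alpha(q)$ to $\beta(q)$ that are allowed by Lemma~\ref{lem:periodic}. One of the tests succeeds if and only if there is a sequence of steps from $\alpha$ to $\beta$.

Now let $\alpha$ be contractible. Since $G$ is connected, a flat coloring is determined by the image of one fixed arc of $G$ with distinct ends. So there are at most $|A(H)|$ flat colorings, and we can list them. We build an auxiliary digraph whose vertices are $\alpha$, $\beta$ and the flat colorings. For each ordered pair $f,g$ of its vertices, test the at most $n^2$ walks
\[
f(W_u)\,M\,g(W_v)^{-1},
\]
where $u,v\in V(G)$ and $M$ is a walk of length at most $1$ from $f(u)$ to $g(v)$. Add an arc from $f$ to $g$ if one of these tests succeeds. Every arc comes with a sequence of steps, and every realizable plan of gap at most $1$ between two of these colorings gives an arc. By Lemma~\ref{lem:flat}, there is a sequence of steps from $\alpha$ to $\beta$ if and only if the auxiliary digraph has a directed path from $\alpha$ to $\beta$. Breadth-first search finds such a path if there is one.

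In total we perform $O(|A(H)|^2n^2)$ tests, each on walks of length $O(n)$. So the running time is polynomial in the sizes of $G$ and $H$.
\end{proof}

\begin{remark}
The same tests find a shortest sequence of steps. A plan of total length $L$ needs at least $L/\ell$ steps, and the move-forward algorithm uses exactly that many. Lemma~\ref{lem:periodic} concerns a plan of minimum total length, and in the proof of Lemma~\ref{lem:flat} the total lengths of the factors add up to that of $S$. So it suffices to keep the shortest successful test for each pair of colorings and to take a path of minimum weight in the auxiliary digraph. For $H$ as in Theorem~\ref{thm:loopless} every change of a single color is one step, so we obtain a shortest recoloring sequence, as Wrochna~\cite{Wrochna} did for undirected graphs.
\end{remark}

\end{document}
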